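\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\induced}{P_{Y^n|\mathscr{C}}}

\begin{document}
\title{A Short Proof of the Exact Exponent for Soft Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work gives a short proof of the exact soft-covering exponents of Yagli and Cuff under total variation distance. A single argument treats i.i.d.\ and constant-composition random codebooks and yields both the primal and the dual form of each exponent. Earlier proofs of the ensemble converse rely on Poissonization or on Rosenthal inequalities. Here the approximation error is multiplied by $z^N$, where $N$ counts the codewords in one conditional type class and $z$ lies on the unit circle. The expectation of this product factors over the codewords, and the converse follows from its exact value.
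\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{oft} covering is the fact that a random codebook of rate above the mutual information, sent through a memoryless channel, produces nearly the same output distribution as the input distribution from which it was drawn. It appears in Wyner's work on common information \cite{wyner}, and it underlies achievability proofs for resolvability \cite{hanverdu}, secrecy \cite{hayashi} and channel synthesis \cite{cuff}.

The speed of this approximation has been studied under several measures. For total variation distance, \cite{hayashi} and \cite{cuff} give achievable exponents. Exact exponents are found in \cite{parizi} for relative entropy and in \cite{yutan} for R\'enyi divergence. Yagli and Cuff \cite{yc} determine the exact total variation exponent for both the i.i.d.\ and the constant-composition ensemble. Later, \cite{yassaee} finds the polynomial prefactor in the i.i.d.\ case, \cite{chenggao} extends achievability to classical--quantum channels, and \cite{cglq} proves the matching i.i.d.\ converse for such channels. The associated hypothesis testing problem is analyzed in \cite{merhav}.

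The purpose of this paper is to simplify the proof of the two main theorems of \cite{yc}. Their difficult half is the ensemble converse. The error at an output sequence is a sum of dependent contributions, one for each conditional type, and one must show that these do not cancel. In \cite{yc} and \cite{yassaee} the dependence is removed by making the codebook size Poisson, a change that must then be undone. In \cite{cglq} the converse goes through hypothesis testing and moment inequalities. We isolate a single type by the identity \eqref{eq:identity}, which uses only the independence of the codewords. The remaining steps are condensed versions of arguments in \cite{yc}, and they are given in full. The only results quoted are the basic estimates of the method of types and the minimax theorem.

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:main} states the theorems. Sections~\ref{sec:lower} and~\ref{sec:upper} bound the exponent from below and from above, Section~\ref{sec:dual} derives its dual forms, and Section~\ref{sec:compare} compares the proof with its predecessors. Two routine lemmas are proved in the appendices.

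\section{Notation and Definitions}\label{sec:notation}

Logarithms are natural and $[t]_+=\max\{0,t\}$. Fix finite alphabets $\cX,\cY$, an input distribution $P_X$ and a channel $P_{Y|X}$ with memoryless extension $P_{Y^n|X^n}$. Let $P_{XY}=P_XP_{Y|X}$. Letters of probability zero play no role, so we assume that the marginals $P_X$ and $P_Y$ are strictly positive. Entropy, relative entropy and mutual information are written $H$, $D$ and $I(P_X,P_{Y|X})$. The set of length-$n$ sequences of type $Q$ is $\cT^n_Q$.

\begin{definition}[Random Codebook]
The codebook $\mathscr{C}=(X_1^n,\dots,X_M^n)$ consists of $M=\lceil e^{nR}\rceil$ independent\footnote{The constant-composition codewords are described in \cite{yc} as pairwise independent. The proof there treats the codeword counts as binomial, so we read this as mutual independence.} codewords with common distribution $\mu_n$. In the \emph{i.i.d.\ ensemble}, $\mu_n=P_X^{\otimes n}$. In the \emph{constant-composition ensemble}, $P_X$ is an $m$-type, $n$ runs over the multiples of $m$, and $\mu_n$ is uniform on $\cT^n_{P_X}$.
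\end{definition}

\begin{definition}[Soft-Covering Error]
With $X^n\sim\mu_n$, the desired and the induced output distributions are
\begin{align}
\nu_n(y^n)=\bbE\big[P_{Y^n|X^n}(y^n|X^n)\big],\qquad
\induced(y^n)=\frac1M\sum_{j=1}^M P_{Y^n|X^n}(y^n|X_j^n).
\end{align}
Their expected total variation distance is
\begin{align}
\Delta_n=\bbE\big[\|\induced-\nu_n\|_1\big]=\sum_{y^n\in\cY^n}\bbE\big|\induced(y^n)-\nu_n(y^n)\big|.
\end{align}
\end{definition}

\begin{definition}[Mutual Informations of Order $\lambda$]
For $\lambda>1$, let $D_\lambda(A\|B)=\frac1{\lambda-1}\log\sum_t A(t)^\lambda B(t)^{1-\lambda}$ be the R\'enyi divergence. The mutual informations of Sibson \cite{sibson} and Csisz\'ar \cite{csiszar} are
\begin{align}
I^{\mathsf s}_\lambda(P_X,P_{Y|X})&=\inf_{S}D_\lambda(P_{XY}\|P_X\times S),\label{eq:sibson}\\
I^{\mathsf c}_\lambda(P_X,P_{Y|X})&=\inf_{S}\sum_xP_X(x)D_\lambda(P_{Y|X=x}\|S).\label{eq:csiszar}
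\end{align}
Both are defined to be $I(P_X,P_{Y|X})$ at $\lambda=1$.
\end{definition}

\begin{rem}
Throughout, $S$ ranges over the strictly positive distributions on $\cY$; any other $S$ makes the objectives in \eqref{eq:sibson} and \eqref{eq:csiszar} infinite. Let $r(y)=\big(\sum_xP_X(x)P_{Y|X}(y|x)^\lambda\big)^{1/\lambda}$ and $c=\sum_yr(y)$. The objective in \eqref{eq:sibson} equals $\frac{\lambda}{\lambda-1}\log c+D_\lambda(r/c\|S)$. Hence $I^{\mathsf s}_\lambda=\frac\lambda{\lambda-1}\log c$, which is the form used in \cite{yc}.
\end{rem}

\begin{definition}[Admissible Joint Types]
In the i.i.d.\ ensemble, $\cQ$ is the set of distributions $Q\ll P_{XY}$ on $\cX\times\cY$. In the constant-composition ensemble, it is the set of those that also satisfy $Q_X=P_X$. The set of $n$-types in $\cQ$ is $\cQ_n$.
\end{definition}

The set $\cQ$ is compact and convex, and it contains $P_{XY}$. Every pair $(x^n,y^n)$ with $\mu_n(x^n)P_{Y^n|X^n}(y^n|x^n)>0$ has its joint type in $\cQ_n$, and
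\begin{align}
|\cQ_n|\le K_n:=(n+1)^{|\cX||\cY|}.
\end{align}

\begin{definition}[Type Probabilities]
For $Q\in\cQ_n$ and $y^n\in\cT^n_{Q_Y}$, let $\cA_Q(y^n)=\{x^n\colon(x^n,y^n)\in\cT^n_Q\}$. Let $w_Q$ be the common value of $P_{Y^n|X^n}$ on $\cT^n_Q$, and put
\begin{align}
p_Q=\mu_n(\cA_Q(y^n)),\qquad a_Q=|\cT^n_{Q_Y}|\,p_Qw_Q,\qquad
B_n=\max_{Q\in\cQ_n}\frac{a_Q}{\sqrt{1+Mp_Q}}.\label{eq:Bn}
\end{align}
\end{definition}

Since $\mu_n$ is permutation invariant, $p_Q$ does not depend on the choice of $y^n\in\cT^n_{Q_Y}$. The number $a_Q$ is the probability that a codeword and its own channel output have joint type $Q$.

\section{Exact Soft-Covering Exponent}\label{sec:main}

For a distribution $Q$ on $\cX\times\cY$, write
\begin{align}
J(Q)=D(Q\|P_X\times Q_Y),\qquad F(Q)=D(Q\|P_{XY})+\tfrac12[R-J(Q)]_+.
\end{align}
The following are Theorems 1 and 2 of Yagli and Cuff \cite{yc}.

\begin{theorem}[i.i.d.\ Ensemble]\label{thm:iid}
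If $R>I(P_X,P_{Y|X})>0$, then
\begin{align}
\lim_{n\to\infty}-\frac1n\log\Delta_n&=\min_{Q_{XY}}F(Q_{XY})\label{eq:primal1}\\
&=\max_{\lambda\in[1,2]}\frac{\lambda-1}{\lambda}\big(R-I^{\mathsf s}_\lambda(P_X,P_{Y|X})\big).\label{eq:dual1}
\end{align}
\end{theorem}

\begin{theorem}[Constant-Composition Ensemble]\label{thm:cc}
If $P_X$ is an $m$-type and $R>I(P_X,P_{Y|X})>0$, then, along the multiples of $m$,
\begin{align}
\lim_{n\to\infty}-\frac1n\log\Delta_n&=\min_{Q_{Y|X}}F(P_XQ_{Y|X})\label{eq:primal2}\\
&=\max_{\lambda\in[1,2]}\frac{\lambda-1}{\lambda}\big(R-I^{\mathsf c}_\lambda(P_X,P_{Y|X})\big).\label{eq:dual2}
\end{align}
\end{theorem}

\begin{rem}
The condition $I(P_X,P_{Y|X})>0$ is the non-degeneracy assumption of \cite{yc}: input and output are not independent. When it fails, $\Delta_n=0$.
\end{rem}

\begin{rem}
Since $F(Q)=\infty$ unless $Q\ll P_{XY}$, the right sides of \eqref{eq:primal1} and \eqref{eq:primal2} can both be written as $E:=\min_{Q\in\cQ}F(Q)$. This lets us prove the two theorems together. The choice $Q=P_{XY}$ shows that
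\begin{align}
E\le\tfrac12\big(R-I(P_X,P_{Y|X})\big)<\tfrac R2.\label{eq:half}
\end{align}
\end{rem}

\begin{rem}
The next two sections prove the finite block-length bounds
\begin{align}
\tfrac12\big(B_n-M^{-1/2}\big)\le\Delta_n\le\sqrt5\,K_nB_n.
\end{align}
Counting sequences shows that $-\frac1n\log B_n\to E$; see Lemma~\ref{lem:types} in Appendix~\ref{app:types}.
\end{rem}

\section{Proof of the Lower Bound in Theorems~\ref{thm:iid} and~\ref{thm:cc}}\label{sec:lower}

This direction follows the type enumeration argument of \cite{yc}. For $Q\in\cQ_n$ and $y^n\in\cT^n_{Q_Y}$, let $N_Q(y^n)$ be the number of indices $j$ with $X_j^n\in\cA_Q(y^n)$. It is binomial with parameters $M$ and $p_Q$. Its normalized mean deviation $d_Q=\bbE|N_Q(y^n)/M-p_Q|$ satisfies $d_Q\le2p_Q$ by the triangle inequality, and $d_Q^2\le p_Q/M$ by comparison with the variance. Thus
\begin{align}
d_Q^2(1+Mp_Q)\le4p_Q^2+p_Q^2.\label{eq:dev}
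\end{align}
Consequently,
\begin{align}
\Delta_n&=\sum_{y^n}\bbE\Bigg|\sum_{Q\in\cQ_n\colon y^n\in\cT^n_{Q_Y}}w_Q\Big(\frac{N_Q(y^n)}{M}-p_Q\Big)\Bigg|\label{eq:l1}\\
&\le\sum_{Q\in\cQ_n}|\cT^n_{Q_Y}|\,w_Qd_Q\label{eq:l2}\\
&\le\sqrt5\,K_nB_n,\label{eq:l3}
\end{align}
where \eqref{eq:l1} groups the codewords by their joint type with $y^n$; \eqref{eq:l2} is the triangle inequality; and \eqref{eq:l3} uses \eqref{eq:dev} and \eqref{eq:Bn}. Since $K_n$ is polynomial in $n$, Lemma~\ref{lem:types} gives
\begin{align}
\liminf_{n\to\infty}-\frac1n\log\Delta_n\ge E.\label{eq:liminf}
\end{align}
\hfill$\blacksquare$

\section{Proof of the Upper Bound in Theorems~\ref{thm:iid} and~\ref{thm:cc}}\label{sec:upper}

We first bound the mean absolute value of an i.i.d.\ average from below, using only the behavior of the summand on one set. We then take that set to be a conditional type class.

\subsection{A Test Function of Unit Modulus}

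\begin{lemma}\label{lem:key}
Let $U,U_1,\dots,U_M$ be i.i.d.\ on a finite set, and let $f$ be a real function with $\bbE[f(U)]=0$. For any set $\cA$, with $p=\bbP[U\in\cA]$,
\begin{align}
\bbE\Bigg|\frac1M\sum_{j=1}^Mf(U_j)\Bigg|\ge\frac{\big|\bbE[f(U)1_\cA(U)]\big|}{2\sqrt{1+Mp}}.\label{eq:key}
\end{align}
\end{lemma}

\begin{proof}
Let $u=\frac1{2(1+Mp)}$, and choose a complex number $z$ with $|z|=1$ and $|z-1|^2=u$. Let $N=\sum_j1_\cA(U_j)$, so that $z^N=\prod_j\big(1+(z-1)1_\cA(U_j)\big)$. Independence and $\bbE[f(U)]=0$ give
\begin{align}
\bbE\Bigg[z^N\,\frac1M\sum_{j=1}^Mf(U_j)\Bigg]=(z-1)\,\bbE[f(U)1_\cA(U)]\,(1-p+pz)^{M-1}.\label{eq:identity}
\end{align}
Since $|z^N|=1$, the modulus of the left side of \eqref{eq:identity} is at most the left side of \eqref{eq:key}. By Bernoulli's inequality,
\begin{align}
|1-p+pz|^{2(M-1)}=\big(1-p(1-p)u\big)^{M-1}\ge1-Mpu\ge\tfrac12.
\end{align}
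Hence the right side of \eqref{eq:identity} has modulus at least $\sqrt{u/2}\,\big|\bbE[f(U)1_\cA(U)]\big|$, which is the right side of \eqref{eq:key}.
\end{proof}

\begin{rem}
The identity \eqref{eq:identity} is a derivative of a joint characteristic function. Characteristic functions are a classical tool for absolute moments of independent sums; see, e.g., \cite{vbe}. What matters here is that the values of $f$ outside $\cA$ enter only through $\bbE[f(U)]=0$, so they cannot cancel the contribution of $\cA$.
\end{rem}

\subsection{Summation over a Type Class}

Let $Q$ attain the maximum in \eqref{eq:Bn}. For each $y^n\in\cT^n_{Q_Y}$, apply Lemma~\ref{lem:key} with
\begin{align*}
U_j\leftarrow X_j^n,\qquad f(\cdot)\leftarrow P_{Y^n|X^n}(y^n|\cdot)-\nu_n(y^n),\qquad\cA\leftarrow\cA_Q(y^n).
\end{align*}
On $\cA$, the function $f$ is the constant $w_Q-\nu_n(y^n)$. Therefore
\begin{align}
\Delta_n&\ge\sum_{y^n\in\cT^n_{Q_Y}}\frac{p_Q\big(w_Q-\nu_n(y^n)\big)}{2\sqrt{1+Mp_Q}}\label{eq:u1}\\
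&\ge\frac{a_Q-p_Q}{2\sqrt{1+Mp_Q}}\label{eq:u2}\\
&\ge\tfrac12\big(B_n-M^{-1/2}\big),\label{eq:u3}
\end{align}
where \eqref{eq:u1} discards the other output sequences; \eqref{eq:u2} holds because $\nu_n$ has total mass one; and \eqref{eq:u3} uses $p_Q/\sqrt{1+Mp_Q}\le\sqrt{p_Q/M}\le M^{-1/2}$. By Lemma~\ref{lem:types} and \eqref{eq:half}, $M^{-1/2}=o(B_n)$. Hence
\begin{align}
\limsup_{n\to\infty}-\frac1n\log\Delta_n\le E.
\end{align}
Together with \eqref{eq:liminf}, this proves \eqref{eq:primal1} and \eqref{eq:primal2}.\hfill$\blacksquare$

\section{Proof of the Dual Representations}\label{sec:dual}

The minimax argument that \cite{yc} gives for constant-composition codebooks covers both ensembles. We use the following case of Sion's theorem \cite{sion}. Let $\mathcal U,\mathcal V$ be convex subsets of Euclidean spaces, with $\mathcal U$ compact. If a real function $g(u,v)$ is convex and continuous in $u$, and concave and continuous in $v$, then $\min_u\sup_vg=\sup_v\min_ug$.

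For $Q\in\cQ$, $s\in[0,\frac12]$ and strictly positive $S$, define
\begin{align}
G(Q,s,S)=D(Q\|P_{XY})+s\big(R-D(Q\|P_X\times S)\big).
\end{align}
This function is continuous, and it is concave in $S$. It is convex in $Q$ because it equals $-(1-s)H(Q)$ plus an affine function of $Q$. Since $D(Q\|P_X\times S)=J(Q)+D(Q_Y\|S)$,
\begin{align}
\sup_SG(Q,s,S)=D(Q\|P_{XY})+s\big(R-J(Q)\big).\label{eq:supS}
\end{align}
The function in \eqref{eq:supS} is continuous, affine in $s$, and convex in $Q$ as a supremum of convex functions. Its maximum over $s$ is $F(Q)$. Two applications of Sion's theorem give
\begin{align}
E=\min_{Q\in\cQ}\max_{s}\sup_SG=\max_s\min_{Q\in\cQ}\sup_SG=\max_s\sup_S\min_{Q\in\cQ}G.\label{eq:swap}
\end{align}
The outer maximum over $s$ is attained because a minimum of continuous functions is upper semicontinuous.

Put $\lambda=1/(1-s)\in[1,2]$, so that $s=(\lambda-1)/\lambda$. For $s=0$, the innermost minimum on the right of \eqref{eq:swap} is $0$. For $s>0$, Lemma~\ref{lem:gibbs} in Appendix~\ref{app:gibbs} yields
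\begin{align}
\min_{Q\in\cQ}G(Q,s,S)=
\begin{cases}
s\big(R-D_\lambda(P_{XY}\|P_X\times S)\big)&\text{(i.i.d.)},\\[2pt]
s\big(R-\sum_xP_X(x)D_\lambda(P_{Y|X=x}\|S)\big)&\text{(constant composition)},
\end{cases}
\end{align}
where the lemma is applied to $Q$ in the first case, and to each row $Q_{Y|X=x}$ separately in the second. Substituting into \eqref{eq:swap} and using \eqref{eq:sibson} and \eqref{eq:csiszar} proves \eqref{eq:dual1} and \eqref{eq:dual2}.\hfill$\blacksquare$

\section{Comparisons with the Known Proofs}\label{sec:compare}

\subsection{Proofs by Poissonization}

The converse in \cite{yc} draws $M$ from a Poisson distribution, which makes the counts $N_Q(y^n)$ independent for each $y^n$. It then needs Poisson tail bounds for the random normalization, the formula for the Poisson mean deviation, Stirling's approximation, and a concentration argument based on McDiarmid's inequality to return to a fixed $M$. Lemma~\ref{lem:key} replaces all of these steps, which occupy Lemmas 1, 2 and 4--11 of \cite{yc}.

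Yassaee \cite{yassaee} also Poissonizes. He returns to a fixed $M$ by monotonicity in the codebook size, and he bounds the Poissonized error by thinning, a fourth-moment inequality and a change of measure. That analysis gives the exact polynomial prefactor for i.i.d.\ codebooks and allows general alphabets. Neither refinement is claimed here.

\subsection{The Proof by Hypothesis Testing}

The closest earlier work is that of Cheng, Gao, Li and Qiu \cite{cglq}, whose theorem on classical--quantum channels contains the exponent \eqref{eq:dual1}. Their converse starts from tests whose acceptance probability, for a codeword independent of the output, is uniformly small. They determine the best exponent of such tests from results in quantum hypothesis testing, and they pass to the soft-covering error through H\"older's and Rosenthal's inequalities. Achievability comes from the interpolation bound of \cite{chenggao}.

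The idea of bounding the error through such a test, in place of Poissonization, is therefore already in \cite{cglq}. The indicator of $\cT^n_Q$ plays that role in Section~\ref{sec:upper}. The simplification is in the passage from the test to the error. Because $z^N$ is bounded, no moment inequality is needed, and because it is a product over the codewords, its correlation with the error can be computed exactly. Lemma~\ref{lem:key} also places no condition on the codeword distribution. The constant-composition converse, which is outlined in \cite{yc} and lies outside the i.i.d.\ converses of \cite{yassaee} and \cite{cglq}, thus needs no separate argument.

\appendices

\section{Asymptotic Exponent of $B_n$}\label{app:types}

\begin{lemma}\label{lem:types}
In both ensembles, $\lim_{n\to\infty}-\frac1n\log B_n=E$.
\end{lemma}

\begin{proof}
For a distribution $P$ and a $k$-type $V$ on a finite alphabet $\mathcal Z$, the method of types \cite[Lemma 2.6]{ck} gives
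\begin{align}
(k+1)^{-|\mathcal Z|}e^{-kD(V\|P)}\le P^{\otimes k}(\cT^k_V)\le e^{-kD(V\|P)}.\label{eq:ck}
\end{align}
We claim that, for every $Q\in\cQ_n$,
\begin{align}
K_n^{-1}\le a_Qe^{nD(Q\|P_{XY})}\le K_n,\qquad K_n^{-1}\le p_Qe^{nJ(Q)}\le K_n.\label{eq:est}
\end{align}
In the i.i.d.\ ensemble, both products lie in $[K_n^{-1},1]$. For $a_Q$, this is \eqref{eq:ck} with $P=P_{XY}$. For $p_Q$, apply \eqref{eq:ck} with $P=P_X$ on the positions $\{i\colon y_i=b\}$ and multiply over the letters $b$ that occur in $y^n$. The constant-composition distribution is $P_X^{\otimes n}$ conditioned on $\cT^n_{P_X}$. When $Q_X=P_X$, this conditioning divides $a_Q$ and $p_Q$ by $P_X^{\otimes n}(\cT^n_{P_X})$, which lies in $[K_n^{-1},1]$ by \eqref{eq:ck}. This proves \eqref{eq:est}.

Since $e^{nR}\le M\le2e^{nR}$, it follows that
\begin{align}
K_n^{-1}e^{n[R-J(Q)]_+}\le1+Mp_Q\le3K_ne^{n[R-J(Q)]_+},
\end{align}
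and hence
\begin{align}
-\frac1n\log B_n=\min_{Q\in\cQ_n}F(Q)+O\Big(\frac{\log n}{n}\Big).\label{eq:Bexp}
\end{align}

On $\cQ$, both $D(Q\|P_{XY})$ and $J(Q)$ are linear combinations of entropies and linear functions of $Q$. So $F$ is continuous on $\cQ$ and has a minimizer $Q^\star$. Round each $nQ^\star(x,y)$ to its floor or its ceiling, preserving the total $n$ in the i.i.d.\ case and each row sum $nP_X(x)$ in the constant-composition case. This is possible because those sums are integers. Zero entries stay zero, so division by $n$ gives a member of $\cQ_n$ within $1/n$ of $Q^\star$ in every entry. As $\cQ_n\subset\cQ$, the minimum in \eqref{eq:Bexp} tends to $F(Q^\star)=E$.
\end{proof}

\section{Lemma for the Dual Representations}\label{app:gibbs}

The following variational formula is well known; see, e.g., \cite{veh}.

\begin{lemma}\label{lem:gibbs}
Let $A$ and $B$ be distributions on a finite set, with $B$ strictly positive. For $s\in(0,1)$ and $\lambda=1/(1-s)$,
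\begin{align}
\min_{V\ll A}\big\{D(V\|A)-sD(V\|B)\big\}=-sD_\lambda(A\|B).
\end{align}
\end{lemma}

\begin{proof}
Let $V^\star$ be the distribution proportional to $A^\lambda B^{1-\lambda}$. Expanding the logarithms shows that the expression in braces equals $(1-s)D(V\|V^\star)-sD_\lambda(A\|B)$, which is smallest at $V=V^\star$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{wyner} A.~D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, 1975.

\bibitem{hanverdu} T.~S. Han and S.~Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, 1993.

\bibitem{hayashi} M.~Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.

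\bibitem{cuff} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.

\bibitem{parizi} M.~Bastani Parizi, E.~Telatar, and N.~Merhav, ``Exact random coding secrecy exponents for the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~1, 2017.

\bibitem{yutan} L.~Yu and V.~Y.~F. Tan, ``R\'enyi resolvability and its applications to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~3, 2019.

\bibitem{yc} S.~Yagli and P.~Cuff, ``Exact exponent for soft covering,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~10, 2019; arXiv:1801.00714.

\bibitem{yassaee} M.~H. Yassaee, ``Almost exact analysis of soft covering lemma via large deviation,'' arXiv:1902.07956, 2019.

\bibitem{chenggao} H.-C. Cheng and L.~Gao, ``Error exponent and strong converse for quantum soft covering,'' arXiv:2202.10995, 2022.

\bibitem{cglq} H.-C. Cheng, L.~Gao, S.-B. Li, and H.~Qiu, ``Exponential analysis for trace-distance errors in quantum information theory,'' arXiv:2611.34468, 2026.

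\bibitem{merhav} N.~Merhav, ``Soft covering through the lens of hypothesis testing,'' arXiv:2605.19573, 2026.

\bibitem{sibson} R.~Sibson, ``Information radius,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~14, 1969.

\bibitem{csiszar} I.~Csisz\'ar, ``Generalized cutoff rates and R\'enyi's information measures,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~1, 1995.

\bibitem{vbe} B.~von Bahr and C.-G. Esseen, ``Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$,'' \emph{Ann. Math. Statist.}, vol.~36, no.~1, 1965.

\bibitem{sion} M.~Sion, ``On general minimax theorems,'' \emph{Pacific J. Math.}, vol.~8, no.~1, 1958.

\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{veh} T.~van Erven and P.~Harremo\"es, ``R\'enyi divergence and Kullback--Leibler divergence,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~7, 2014.

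\end{thebibliography}
\end{document}
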